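\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{On energy conservation and the stability\\ of strongly coupled polarons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer proved that the Fr\"ohlich evolution with coupling constant $\alpha$ changes the Pekar product state only by a phase, up to an error whose squared norm is at most $C|t|/\alpha^2$. We give a short, self-contained proof of this theorem in two and three dimensions. Energy conservation bounds the excitation energy of the electron by the number of phonons outside the coherent state, and that number then obeys a linear differential inequality. The reduced resolvent and the integration by parts in time used in earlier proofs are not needed. The argument also covers $N$ polarons.
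\end{abstract}

\section{Introduction}

An electron that interacts with the optical phonons of a polar crystal is modelled, in strong-coupling units, by the Fr\"ohlich Hamiltonian
$$
   H_\alpha=-\Delta+\alpha^{-2}\NN+\alpha^{-1}\phi(G)
$$
on $L^2(\R^d)\otimes\FF$, $d\in\{2,3\}$. Here $\FF$ is the bosonic Fock space over $L^2(\R^d)$, $\NN$ counts the phonons, and $\phi(G)$ is the linear coupling defined in Section~\ref{sec:shift}. The lowest energy of a product state is the Pekar energy $E_P$. It is attained at a state $u_0=\ph_0\otimes\eta_0$, where $\ph_0$ minimizes the Pekar functional and $\eta_0$ is coherent, and it is the limit of $\inf\sigma(H_\alpha)$ as $\alpha\to\infty$ \cite{DV,LT}. One may therefore ask for how long $u_0$ behaves like an eigenvector.

The first results on the evolution of product states, by Frank and Schlein \cite{FS} and by Frank and Gang \cite{FG}, reach times $o(\alpha)$ at most. For $u_0$, Griesemer \cite[Theorem~4.1]{G} reached times $o(\alpha^2)$ by proving that
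\begin{equation}\label{goal}
   \|e^{-iH_\alpha t}u_0-e^{-iE_Pt}u_0\|^2\le C\frac{|t|}{\alpha^2}\qquad(t\in\R,\ \alpha\ge1).
\end{equation}
In $d=3$ this was extended to non-stationary solutions of the Landau--Pekar equations in \cite{LRSS}, and quantum corrections valid for times of order $\alpha^2$ were found in \cite{M,LMRSS}. A streamlined sketch of Griesemer's argument is given in \cite[Section~1.5]{M}. All these proofs treat Duhamel's formula as an oscillatory integral. One inserts the reduced resolvent of the electron Hamiltonian, integrates by parts in time, and estimates the resulting products of field operators and resolvents. This also requires a form bound of $-\Delta$ by $H_\alpha$.

In this paper we obtain \eqref{goal} from conservation of energy. After the coherent field is shifted away, $H_\alpha-E_P$ becomes $h+\alpha^{-2}\NN+\alpha^{-1}(A+A^*)$, where $h\ge0$ is the excitation energy of the electron and $A$ annihilates a phonon. The one estimate we need is Lemma~\ref{lm:A}, which for expectation values reads
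$$
   |\langle A\rangle|\le C\langle h\rangle^{1/2}\langle\NN+1\rangle^{1/2}.
$$
The shifted energy is zero at all times. Hence $\langle h\rangle\le 2\alpha^{-1}|\langle A\rangle|$, and so $\langle h\rangle^{1/2}\le C\alpha^{-1}\langle\NN+1\rangle^{1/2}$. Along the evolution, the coupling is therefore smaller by a factor $\alpha^{-1}$ than it appears. It follows that the time derivatives of $\langle\NN\rangle$ and of the left side of \eqref{goal} are both at most $C\alpha^{-2}\langle\NN+1\rangle$, and \eqref{goal} results by integration.

Several ingredients come from earlier work. The shift, the use of the spectral gap of $h$, and the vanishing of the shifted coupling in the electronic ground state are taken from \cite{G}; our form of the shifted Hamiltonian is that of \cite{M}. The ultraviolet bound in Lemma~\ref{lm:UV}(b) and its proof are due to Frank and Schlein \cite[Lemma~10]{FS}. Lemma~\ref{lm:A} is an analogue of the Lieb--Yamazaki bound \cite{LY}, with $h$ in place of $-\Delta$. Gronwall estimates for the number of fluctuations around a coherent state are familiar from \cite{RS}, and energy conservation near the minimizer was used for the classical Landau--Pekar equations in \cite{FRS}. What appears to be new is that the conserved quantum energy closes the Gronwall estimate for the full dynamics on the time scale $\alpha^2$.

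Section~\ref{sec:shift} contains the shift and Lemma~\ref{lm:A}. Estimate \eqref{goal} is proved in Section~\ref{sec:main} and carried over to $N$ polarons in Section~\ref{sec:N}. Two elementary bounds involving the form factor are proved in the appendix. Beyond the definition of $H_\alpha$, the proof of \eqref{goal} quotes only textbook operator theory. Inner products are linear in the second argument, and $\hat\ph$ denotes the unitary Fourier transform of $\ph$.

\section{The Hamiltonian near the Pekar state}\label{sec:shift}

Let $v(k)=c_d|k|^{-(d-1)/2}$, with $c_d>0$ chosen so that $\int e^{ikx}v(k)^2\,dk=1/(2|x|)$. Let $G(k)$ be multiplication by $v(k)e^{-ikx}$ in $L^2(\R^d)$. A subscript $\Lambda$ on a function of $k$ means that it is set to zero for $|k|>\Lambda$. For scalar or operator-valued $F$ we write $a(F)=\int F(k)^*\otimes a(k)\,dk$ and $\phi(F)=a(F)+a^*(F)$. For $\Lambda<\infty$, the operator
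$$
   H_{\alpha,\Lambda}=-\Delta+\alpha^{-2}\NN+\alpha^{-1}\phi(G_\Lambda)
$$
is self-adjoint on $D=D(\Delta)\cap D(\NN)$ by the Kato--Rellich theorem. As in \cite{G}, $H_\alpha$ is defined as its norm-resolvent limit as $\Lambda\to\infty$; see \cite{GW}.

For normalized $\ph\in H^1(\R^d)$ put $f_\ph(k)=\sprod{\ph}{G(k)\ph}$. The Pekar functional is
$$
   \EE(\ph)=\|\nabla\ph\|^2-\frac12\iint\frac{|\ph(x)|^2|\ph(y)|^2}{|x-y|}\,dx\,dy=\|\nabla\ph\|^2-\|f_\ph\|^2 .
$$
Fix a minimizer $\ph_0$ and set
\begin{equation}\label{u0}
   E_P=\EE(\ph_0),\qquad f=f_{\ph_0},\qquad u_0=\ph_0\otimes W(\alpha f)^*\Omega,
\end{equation}
where $\Omega$ is the vacuum and $W(g)=\exp(a^*(g)-a(g))$. By Lemma~\ref{lm:UV}(a),
\begin{equation}\label{L1}
   |f|^2\le v|f|\in L^1(\R^d).
\end{equation}

The excitation energy of the electron is the operator
$$
   h=-\Delta+V+\|f\|^2-E_P,\qquad V(x)=-2\Rea\int e^{ikx}v(k)f(k)\,dk .
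$$
By \eqref{L1} and the Riemann--Lebesgue lemma, $V$ is bounded and vanishes at infinity. For normalized $\ph\in H^1$ we have $\sprod{\ph}{V\ph}=-2\Rea\sprod{f_\ph}{f}$, and therefore
\begin{equation}\label{square}
   \sprod{\ph}{h\ph}=\big(\EE(\ph)-E_P\big)+\|f_\ph-f\|^2 .
\end{equation}
Thus $h\ge0$, $h\ph_0=0$, and $f_\ph=f$ for every normalized $\ph\in\ker h$. Let $P$ be the orthogonal projection onto $\ker h$ and let $Q=1-P$. By polarization,
\begin{equation}\label{PGP}
   P\big(G(k)-f(k)\big)P=0\qquad(k\neq0).
\end{equation}
By Weyl's theorem, the essential spectrum of $h$ begins at $\|f\|^2-E_P$. This number is positive, because $f\neq0$ and $E_P\le\inf_{\|\ph\|=1}\|\nabla\ph\|^2=0$. Hence
\begin{equation}\label{gap}
   h\ge\gamma Q\qquad\text{for some }\gamma>0 .
\end{equation}

Next we shift the field. For $\Lambda<\infty$ define
$$
   A=a(G_\Lambda-f_\Lambda),\qquad K=h+\alpha^{-2}\NN+\alpha^{-1}(A+A^*),\qquad \psi_t=e^{-iKt}(\ph_0\otimes\Omega).
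$$
The operator $K$ is again self-adjoint on $D$. From $W(g)a(k)W(g)^*=a(k)-g(k)$ we get
$$
   W(\alpha f_\Lambda)(H_{\alpha,\Lambda}-E_P)W(\alpha f_\Lambda)^*=K+r_\Lambda,\qquad
   r_\Lambda(x)=\int_{|k|>\Lambda}\big(2\Rea (e^{ikx}vf)-|f|^2\big)\,dk .
$$
As $\Lambda\to\infty$, \eqref{L1} gives $\|r_\Lambda\|_\infty\to0$, while $W(\alpha f_\Lambda)\to W(\alpha f)$ and $e^{-iH_{\alpha,\Lambda}t}\to e^{-iH_\alpha t}$ strongly. Since $\|e^{-i(K+r_\Lambda)t}-e^{-iKt}\|\le|t|\,\|r_\Lambda\|_\infty$, it follows that
\begin{equation}\label{limit}
   \|e^{-iH_\alpha t}u_0-e^{-iE_Pt}u_0\|=\lim_{\Lambda\to\infty}\|\psi_t-\psi_0\| .
\end{equation}

\begin{lemma}\label{lm:A}
There is a constant $c$, depending only on $\ph_0$, such that for all $\Lambda<\infty$ and $\Phi,\Psi\in D$,
$$
   |\sprod{\Phi}{A\Psi}|\le c\Big(\|(\NN+1)^{1/2}\Phi\|\,\|h^{1/2}\Psi\|+\|h^{1/2}\Phi\|\,\|\NN^{1/2}\Psi\|\Big).
$$
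\end{lemma}

\begin{proof}
Let $\Phi_m,\Psi_m$ denote the $m$-phonon components. Lemma~\ref{lm:UV}(b), together with $-\Delta\le h+\|V\|_\infty$ and $\|a(f_\Lambda)\Psi_m\|\le\sqrt m\,\|f\|\,\|\Psi_m\|$, shows that
$$
   \|A\Psi_m\|\le c_0\sqrt m\,\|(1+h)^{1/2}\Psi_m\|
$$
with $c_0$ depending only on $\ph_0$. We apply this to $P\Psi_m$ and $Q\Psi_m$. By \eqref{PGP} we have $A=AQ+QAP$. Moreover $(1+h)P=P$, and $Q\le(1+h)Q\le(1+\gamma^{-1})h$ by \eqref{gap}. With $c=c_0(1+\gamma^{-1})^{1/2}$ we obtain
\begin{align*}
   |\sprod{\Phi_{m-1}}{A\Psi_m}|&\le\|\Phi_{m-1}\|\,\|AQ\Psi_m\|+\|Q\Phi_{m-1}\|\,\|AP\Psi_m\|\\
   &\le c\sqrt m\,\Big(\|\Phi_{m-1}\|\,\|h^{1/2}\Psi_m\|+\|h^{1/2}\Phi_{m-1}\|\,\|\Psi_m\|\Big).
\end{align*}
Now sum over $m\ge1$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Stability of the Pekar state}\label{sec:main}

The following theorem contains \cite[Theorem~4.1]{G}, where $\alpha\ge1$ is assumed.

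\begin{theorem}\label{main}
Let $d\in\{2,3\}$, let $\ph_0$ be any minimizer of the Pekar functional, and let $E_P$ and $u_0$ be given by \eqref{u0}. With a constant $C$ depending only on $\ph_0$,
$$
   \|e^{-iH_\alpha t}u_0-e^{-iE_Pt}u_0\|^2\le C\frac{|t|}{\alpha^2}\qquad\text{for all }\alpha>0,\ t\in\R .
$$
\end{theorem}

\begin{proof}
By \eqref{limit} it suffices to bound $\|\psi_t-\psi_0\|^2$ uniformly in $\Lambda<\infty$. The vector $\psi_0=\ph_0\otimes\Omega$ lies in $D$ and satisfies
\begin{equation}\label{kill}
   h\psi_0=\NN\psi_0=A\psi_0=0 .
\end{equation}
Put
$$
   \eps(t)=\|h^{1/2}\psi_t\|,\qquad n(t)=\|(\NN+1)^{1/2}\psi_t\|,\qquad\kappa=8c^2\alpha^{-2}.
$$
Lemma~\ref{lm:A} gives
\begin{equation}\label{two}
   |\sprod{\psi_t}{A\psi_t}|\le2c\,\eps n,\qquad|\sprod{\psi_0}{A\psi_t}|\le c\,\eps .
\end{equation}

\emph{Energy.} We have $\sprod{\psi_t}{K\psi_t}=\sprod{\psi_0}{K\psi_0}=0$ by \eqref{kill}. Since $\NN\ge0$, this and \eqref{two} imply $\eps^2\le4c\alpha^{-1}\eps n$. Hence
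\begin{equation}\label{energy}
   \eps\le4c\alpha^{-1}n .
\end{equation}

\emph{Phonon number.} The curve $\psi_t$ is differentiable, and $\NN\psi_t$ is continuous because $\NN(K+i)^{-1}$ is bounded. So $n^2$ has the derivative $2\Ima\sprod{\NN\psi_t}{K\psi_t}$. Since $h$ commutes with $\NN$ and $A$ lowers the phonon number by one, this derivative equals $-2\alpha^{-1}\Ima\sprod{\psi_t}{A\psi_t}$. By \eqref{two} and \eqref{energy},
$$
   \Big|\frac{d}{dt}n^2\Big|\le4c\alpha^{-1}\eps n\le2\kappa n^2 .
$$
As $n(0)=1$, it follows that $n(t)\le e^{\kappa|t|}$.

\emph{Distance.} By \eqref{kill}, $\sprod{\psi_0}{K\psi_t}=\alpha^{-1}\sprod{\psi_0}{A\psi_t}$. Using \eqref{two} and \eqref{energy} once more,
$$
   \Big|\frac{d}{dt}\|\psi_t-\psi_0\|^2\Big|=2\,|\Ima\sprod{\psi_0}{K\psi_t}|\le2c\alpha^{-1}\eps\le\kappa n\le\kappa e^{\kappa|t|}.
$$
Thus $\|\psi_t-\psi_0\|^2\le e^{\kappa|t|}-1$, which is at most $2\kappa|t|$ if $\kappa|t|\le1$. If $\kappa|t|>1$, then $\|\psi_t-\psi_0\|^2\le4\le4\kappa|t|$. The theorem follows with $C=32c^2$.
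\end{proof}

\section{The case of $N$ polarons}\label{sec:N}

The same argument gives the multipolaron result \cite[Theorem~6.1]{G}. It helps here that we never needed $\ker h$ to be one-dimensional, a property that is not automatic for fermions.

Let $d=3$, $N\ge2$ and $U\ge0$. The particle space is $L^2(\R^{3N})$, or its symmetric or antisymmetric subspace. In the definitions of $H_\alpha$ and $f_\ph$ we replace $-\Delta$ and $G(k)$ by
$$
   T_N=-\sum_{j=1}^N\Delta_{x_j}+\sum_{i<j}\frac{U}{|x_i-x_j|}\qquad\text{and}\qquad v(k)\sum_{j=1}^Ne^{-ikx_j},
$$
and we call the resulting Hamiltonian $H_{N,\alpha}$. The Pekar--Tomasevich functional is $\EE_N(\ph)=\sprod{\ph}{T_N\ph}-\|f_\ph\|^2$, and $E_N$ denotes its infimum over normalized $\ph$. Conditions under which the infimum is attained are given in \cite{L,AG}.

\begin{theorem}
Suppose that $\EE_N$ has a minimizer $\ph_0$. Put $f=f_{\ph_0}$ and $u_0=\ph_0\otimes W(\alpha f)^*\Omega$. With a constant $C_N$ independent of $\alpha>0$ and $t\in\R$,
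$$
   \|e^{-iH_{N,\alpha}t}u_0-e^{-iE_Nt}u_0\|^2\le C_N\frac{|t|}{\alpha^2}.
$$
\end{theorem}

\begin{proof}
Lemma~\ref{lm:UV} applies in each variable $x_j$. In particular $|f|^2\le Nv|f|\in L^1$. Define $V$ from $f$ as before, and put
$$
   S_m=T_m+\sum_{j=1}^mV(x_j)+\|f\|^2,\qquad h=S_N-E_N .
$$
Then $-\Delta_{x_j}\le h+\mathrm{const}$, and \eqref{square}, \eqref{PGP} and \eqref{limit} follow as in Section~\ref{sec:shift}. To repeat the proofs of Lemma~\ref{lm:A} and Theorem~\ref{main}, we need only check \eqref{gap}.

For $U\ge0$ and bounded $V$ vanishing at infinity, the HVZ theorem states that $\inf\sigma_{\rm ess}(S_N)=\inf\sigma(S_{N-1})$, both operators being taken with the same statistics; see \cite[Section~XIII.5]{RS4} and \cite{L}. Completing the square as in \eqref{square} gives $S_{N-1}\ge E_{N-1}$. Placing compactly supported trial states for $N-1$ particles and for one particle far apart, and symmetrizing or antisymmetrizing if required, gives $E_N\le E_{N-1}+E_1$. Finally $E_1<0$, since under dilations the two terms of $\EE$ scale quadratically and linearly. Hence
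$$
   \inf\sigma_{\rm ess}(h)\ge E_{N-1}-E_N\ge-E_1>0,
$$
which implies \eqref{gap}.
\end{proof}

\appendix
\section{Ultraviolet estimates}

Let $w(q)=1+|q|^2$. In polar coordinates $k=r\omega$ we have $v(k)^2\,dk=c_d^2\,dr\,d\omega$ and $|q-k|\ge|r-q\cdot\omega|$. Therefore, for every $q\in\R^d$,
\begin{equation}\label{Cv}
   \int\frac{v(k)^2}{w(q-k)}\,dk\le c_d^2\,|S^{d-1}|\int_\R\frac{dr}{1+r^2}=:C_v<\infty .
\end{equation}

\begin{lemma}\label{lm:UV}
Let $\ph\in H^1(\R^d)$ be normalized, let $\Psi\in D$ be an $m$-phonon vector, and let $\Lambda<\infty$. Then
$$
   (a)\quad\int v|f_\ph|\,dk\le C_v\|(1-\Delta)^{1/2}\ph\|^2,\qquad
   (b)\quad\|a(G_\Lambda)\Psi\|^2\le C_v\,m\,\|(1-\Delta)^{1/2}\Psi\|^2 .
$$
\end{lemma}

\begin{proof}
(a) We have $f_\ph(k)=v(k)\int\overline{\hat\ph(q)}\,\hat\ph(q+k)\,dq$. By the Cauchy--Schwarz inequality and the symmetry between $p$ and $q$,
$$
   \int v|f_\ph|\,dk\le\iint v(q-p)^2|\hat\ph(q)|\,|\hat\ph(p)|\,dp\,dq\le\iint\frac{v(q-p)^2}{w(p)}\,w(q)|\hat\ph(q)|^2\,dp\,dq .
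$$
Now apply \eqref{Cv} to the integral over $p$.

(b) We may assume $m\ge1$. Take the Fourier transform in $x$ and write $\mathbf k=(k_2,\dots,k_m)$. Then $a(G_\Lambda)\Psi$ becomes
$$
   \sqrt m\int_{|k|\le\Lambda}v(k)\,\hat\Psi(q-k,k,\mathbf k)\,dk .
$$
By the Cauchy--Schwarz inequality and \eqref{Cv}, its squared modulus is at most
$$
   C_v\,m\int w(q-k)\,|\hat\Psi(q-k,k,\mathbf k)|^2\,dk .
$$
Integration over $q$ and $\mathbf k$ gives (b).
\end{proof}

If $\ph$ and $\Psi$ depend on further particle coordinates, as in Section~\ref{sec:N}, the same proof applies with moduli replaced by $L^2$-norms in those coordinates.

\end{document}
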